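\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{observation}[theorem]{\bf Observation}

\begin{document}

\title{A short proof of the formula for the edge connectivity of direct products of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In the direct product $G\times H$ of graphs $G$ and $H$, two elements of $V(G)\times V(H)$
are adjacent when they are adjacent in both coordinates. \v Spacapan proved that its edge connectivity is
$$\lambda (G\times H)=\min \{2\lambda(G)|E(H)|,2\lambda(H)|E(G)|,\delta(G\times H),
\psi(G,H), \psi(H,G)\}\,,$$
where $\psi$ is defined in terms of bipartite edge frustration. We give a short proof of this formula,
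based on one explicit family of edge-disjoint trails. The same family yields a short proof of his
description of all minimum edge-cuts of $G\times H$.
\end{abstract}

\section{Introduction}

By a theorem of Weichsel \cite{we}, the direct product of two connected nontrivial graphs is
disconnected exactly when both of them are bipartite. Quantitative versions of this fact came much later.
Bre\v sar and \v Spacapan \cite{bs} bounded the edge connectivity of a direct product from above and
from below. Exact values were found when one factor is $K_2$ (Yang \cite{yang}, as reported in \cite{wy}),
a complete graph \cite{cao}, or a graph whose minimum degree exceeds half of its order \cite{wy}.
\v Spacapan \cite{sp} then determined the size and the structure of minimum edge-cuts for arbitrary
factors. His proofs are the only ones known to us, and the purpose of this note is to give simpler ones.

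We first fix the notation. Graphs are finite and simple, $\delta$ is the minimum degree, and $\lambda$ is
the edge connectivity, with $\lambda(K_1)=0$. The {\em direct product} $G\times H$ has vertex set
$V(G)\times V(H)$, and $(x,y)(x',y')$ is an edge if $xx'\in E(G)$ and $yy'\in E(H)$. In particular
$\delta(G\times H)=\delta(G)\delta(H)$. The sets
$$G_y=V(G)\times\{y\}\quad{\rm and}\quad H_x=\{x\}\times V(H)$$
are the {\em $G$-layers} and the {\em $H$-layers}. A {\em trail} is a walk that repeats no edge.

A {\em coloring} makes each vertex black or white, with no restriction on adjacent vertices. An edge is
{\em bichromatic} if its ends have different colors. The edge connectivity of a nontrivial graph is thus the
least number of bichromatic edges in a coloring that uses both colors. Given a coloring of $G\times H$, we call
the layer $G_y$ {\em even} if $(a,y)$ and $(b,y)$ have the same color whenever $a$ and $b$ have a common
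neighbor in $G$. Even $H$-layers are defined in the same way.

The {\em bipartite edge frustration} $\varphi(G)$ is the least number of edges that must be removed from $G$
to leave a bipartite graph. For $A\subseteq V(G)$ let $G[A]$ be the subgraph induced by $A$, and let
$[A,\overline A]$ be the set of edges with exactly one end in $A$. Following \cite{sp}, put
$$\rho(G)=\min_{\emptyset\neq A\subseteq V(G)}\bigl(2\varphi(G[A])+|[A,\overline A]|\bigr),\qquad
\psi(G,H)=\rho(G)|E(H)|+2\varphi(H)|E(G)|\,.$$
Section \ref{size} contains the proof of the main theorem.

\begin{theorem}[\v Spacapan \cite{sp}]\label{formula}
All graphs $G$ and $H$ satisfy
$$\lambda (G\times H)=\min \{2\lambda(G)|E(H)|,2\lambda(H)|E(G)|,\delta(G\times H),
\psi(G,H), \psi(H,G)\}\,.$$
\end{theorem}

Section \ref{structure}, which is not needed for the formula, treats the accompanying structure theorem.
Here $P_3$ is the path with three vertices and $C_4$ is the cycle with four.

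\begin{theorem}[\v Spacapan \cite{sp}]\label{types}
Suppose that neither $G$ nor $H$ is $P_3$ or $C_4$. Let $S$ be a minimum edge-cut of $G\times H$ whose removal
leaves two components, $B$ (colored black) and $W$ (colored white). Then $|B|=1$, or $|W|=1$, or all
$G$-layers are even, or all $H$-layers are even.
\end{theorem}

In \cite{sp} this conclusion is divided into eight types. The cuts that isolate a vertex form type 3,
those with even $G$-layers form types 2, 4, 6 and 8, and those with even $H$-layers form types 1, 4, 5 and 7
(see Observation \ref{even}).

The outline of our proof of Theorem \ref{formula} is that of \cite{sp}, and so are the cuts that give the
upper bounds. The difficulty lies in showing that, when $\delta(G)\leq\delta(H)$, a cut with fewer than
$\delta(G\times H)$ edges has only even $G$-layers. In \cite[Lemma 2.3]{sp} this is done by a weighted count of
cut edges in the complete bipartite subgraphs $K(u,v)$ induced by $(N(u)\times\{v\})\cup(\{u\}\times N(v))$.
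These subgraphs overlap. The count therefore leads to a quadratic inequality in four parameters, and small
minimum degrees require a case analysis of their own. We replace all of this by Lemma \ref{trails}, which lists
enough edge-disjoint trails without any reference to the cut. The trails run inside \v Spacapan's subgraphs,
apart from one detour around a triangle that removes every overlap. (The extra edges on this detour also appear
in his treatment of the case $\delta(G)=\delta(H)=2$.) What remains is the trivial half of Menger's theorem:
a trail from a black vertex to a white one contains a bichromatic edge. No result of the cited papers is used.

\section{The size of minimum edge-cuts}\label{size}

\begin{observation}\label{even}
Let $G$ be connected and let $G_y$ be even. Then either $G_y$ is monochromatic, or $G$ is bipartite and the
two colors on $G_y$ give its bipartition.
\end{observation}

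\proof Give each $x\in V(G)$ the color of $(x,y)$. Along any walk in $G$ the colors repeat with period two.
So if the ends of some edge have the same color, then all vertices have that color. Otherwise the coloring of
$G$ is proper. \qed

\begin{lemma}\label{trails}
Let $1\leq d=\delta(G)\leq\delta(H)$, let $a$ and $b$ be distinct neighbors of a vertex $x$ of $G$, and let
$y\in V(H)$. Then $(a,y)$ and $(b,y)$ are joined in $G\times H$ by $d\deg(y)$ edge-disjoint trails, all of whose
edges have an end in $H_a\cup H_b$.
\end{lemma}

\proof Choose distinct vertices $a_1,\ldots,a_{d-1}\in N(a)\setminus\{x\}$, distinct vertices
$b_1,\ldots,b_{d-1}\in N(b)\setminus\{x\}$, and, for each $v\in N(y)$, distinct vertices
$v_1,\ldots,v_{d-1}\in N(v)\setminus\{y\}$. For $v\in N(y)$ and $1\leq i\leq d-1$ take the walks
\begin{align*}
T_0(v)&:\quad (a,y),\,(x,v),\,(b,y),\\
T_i(v)&:\quad (a,y),\,(a_i,v),\,(a,v_i),\,(x,v),\,(b,v_i),\,(b_i,v),\,(b,y).
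\end{align*}
If $ab\in E(G)$ and $d\geq2$, make the choice so that $a_1=b$ and $b_1=a$, and replace each $T_1(v)$ by the path
$$Q(v):\quad (a,y),\,(b,v),\,(x,y),\,(a,v),\,(b,y).$$

We check that no edge is used twice. Every edge of a retained walk $T_i(v)$, $i\geq 0$, has the form
$(s,w)(t,v)$ with $s\in\{a,b\}$ and $t\notin\{a,b\}$, so the edge determines $s$, $v$, $t$ and $w$.
For $s=a$ and a fixed $v$, the pairs $(t,w)$ that occur are
$$(x,y),\qquad (a_i,y),\quad (a_i,v_i),\quad (x,v_i)\qquad(1\leq i\leq d-1),$$
and these are all different. The same holds for $s=b$. The paths $Q(v)$ use none of these edges, because they
contain no vertex of $(V(G)\setminus\{a,b\})\times N(y)$. They are also edge-disjoint from one another, because
every edge of $Q(v)$ projects to the edge $yv$ of $H$. \qed

The second lemma explains the parameter $\rho$. It is the count behind the definition of $\psi$ in \cite{sp},
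carried out over a single edge of $G$. Let $V(K_2)=\{0,1\}$, and call a coloring of $K_2\times H$ {\em split}
if $(0,y)$ and $(1,y)$ have different colors for at least one $y$.

\begin{lemma}\label{cover}
The least number of bichromatic edges in a split coloring of $K_2\times H$ is $\rho(H)$.
\end{lemma}

\proof Fix the nonempty set $A$ of those $y$ for which $(0,y)$ and $(1,y)$ have different colors, and partition
it into $A_j=\{y\in A\,|\,(j,y)\text{ is black}\}$, $j=0,1$. Two edges of $K_2\times H$ lie over each edge $e$
of $H$. Exactly one of them is bichromatic if $e\in[A,\overline A]$, both are if $e$ lies inside $A_0$ or inside
$A_1$, and neither is if $e$ joins $A_0$ to $A_1$. So there are at least $2\varphi(H[A])+|[A,\overline A]|$
bichromatic edges. Equality holds if $A_0,A_1$ are chosen optimally and all vertices over $\overline A$ are
white. Now minimize over $A$. \qed

\noindent{\bf Proof of Theorem \ref{formula}.}
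Both sides vanish if a factor is disconnected or has only one vertex, so let $G$ and $H$ be connected and
nontrivial. We use two ways of lifting a coloring to $G\times H$.
\begin{itemize}
\item[(a)] Take a coloring of $H$ with $k$ bichromatic edges, and give $(x,y)$ the color of $y$. This produces
exactly $2k|E(G)|$ bichromatic edges.
\item[(b)] Take a coloring of $K_2\times H$ with $k$ bichromatic edges, and a map $\pi:V(G)\to\{0,1\}$ that is
constant on exactly $\varphi(G)$ edges. (It is onto, since $\varphi(G)<|E(G)|$.) Give $(x,y)$ the color of
$(\pi(x),y)$. Over each edge $e$ of $G$ lie $2|E(H)|$ edges, and exactly $k$ of them are bichromatic if $\pi$ is
not constant on $e$. This produces at most $k|E(G)|+2\varphi(G)|E(H)|$ bichromatic edges, and exactly $k|E(G)|$
if $G$ is bipartite.
\end{itemize}
From (a) we get $\lambda(G\times H)\leq2\lambda(H)|E(G)|$, and from (b) and Lemma \ref{cover} we get
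$\lambda(G\times H)\leq\psi(H,G)$. Exchanging the factors gives two more upper bounds, and
$\lambda(G\times H)\leq\delta(G\times H)$ is clear.

For the lower bound we may assume that $\delta(G)\leq\delta(H)$ and $\lambda(G\times H)<\delta(G)\delta(H)$.
Take a coloring of $G\times H$ that uses both colors and has $\lambda(G\times H)$ bichromatic edges. A black and
a white vertex cannot be joined by $\delta(G)\delta(H)$ edge-disjoint trails, so all $G$-layers are even by
Lemma \ref{trails}. If they are all monochromatic, then the coloring arises as in (a), with $k\geq\lambda(H)$,
and $\lambda(G\times H)\geq2\lambda(H)|E(G)|$. Otherwise Observation \ref{even} shows that $G$ is bipartite and
that the coloring arises as in (b) from a split coloring. Then Lemma \ref{cover} gives
$\lambda(G\times H)\geq\rho(H)|E(G)|=\psi(H,G)$. \qed

\section{The structure of minimum edge-cuts}\label{structure}

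Let $G,H,S,B,W$ be as in Theorem \ref{types}, so that $S$ is the set of bichromatic edges. If $G=K_1$, then all
$G$-layers are even. If $G$ is disconnected, then $B$ and $W$ are the preimages of its components, and all
$H$-layers are even. The same applies to $H$, so we assume throughout that both factors are connected and
nontrivial. We say that a set of vertices {\em covers} $S$ if it contains an end of every edge of $S$.
The inequality $|S|\leq\delta(G)\delta(H)$ has the following immediate consequence.

\begin{observation}\label{tight}
Suppose we are given at least $\delta(G)\delta(H)$ edge-disjoint trails, each joining a black and a white vertex.
Then there are exactly $\delta(G)\delta(H)$ of them, each contains exactly one edge of $S$, and $S$ has no other
edges.
\end{observation}

We will use this to cover $S$ by a single layer. Cuts covered by one layer also occur in the arguments of
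\cite{sp,wy}. The next lemma deals with them, and it is the only place where $P_3$ and $C_4$ have to be excluded.
It does not assume that $\delta(G)\leq\delta(H)$.

\begin{lemma}\label{layer}
If $\delta(G)\geq2$ and a layer $H_a$ covers $S$, then $|B|=1$, or $|W|=1$, or all $H$-layers are even.
\end{lemma}

\proof Every vertex $t\neq a$ of $G$ has a neighbor $s\neq a$, and no edge of $S$ joins $H_t$ to $H_s$. If
$c,c'\in N(z)$ in $H$, then $(t,c)$ and $(t,c')$ therefore both have the color of $(s,z)$. Thus $H_t$ is even.

Suppose that $H_a$ is not even, say $(a,c)$ is black and $(a,c')$ is white, where $c,c'\in N(z)$. Let
$N(a)\times\{z\}$ contain $p$ white and $q$ black vertices, so that $p+q\geq\delta(G)$. Let $C$ be the set of
vertices of $H$ that can be reached from $c$ by a walk of even length; it contains $c$ and $c'$. If $w\in C$,
then each neighbor of $w$ is joined to $z$ by a walk of even length. Since the layers $H_t$ with $t\in N(a)$ are
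even, $(a,w)$ has $p\deg(w)$ white and $q\deg(w)$ black neighbors.

If $q=0$ then $B=\{(a,c)\}$, and if $p=0$ then $W=\{(a,c')\}$. Otherwise every vertex of the independent set
$\{a\}\times C$ is incident with an edge of $S$, and
$$\delta(G)\delta(H)\geq|S|\geq p\deg(c)+q\deg(c')+|C|-2\geq\delta(G)\delta(H)+|C|-2\,.$$
Hence $C=\{c,c'\}$ and $\deg(c)=\deg(c')=\delta(H)$. As $z\notin C$, the graph $H$ is bipartite and $\{c,c'\}$
is one of its partite sets. So either $\delta(H)=1$ and $H=P_3$, or $\delta(H)=2$ and $H=C_4$. Both are
excluded. \qed

\noindent{\bf Proof of Theorem \ref{types}.}
Assume that $d=\delta(G)\leq\delta(H)$ and that some layer $G_y$ is not even, say $(a,y)$ is black and $(b,y)$
is white, where $a,b\in N(x)$. Let $\mathcal T$ be the family of trails constructed in the proof of
Lemma \ref{trails}, whose notation we keep. Observation \ref{tight} applies to $\mathcal T$.

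Suppose first that $\delta(H)=1$. Then $|\mathcal T|=1$, so $y$ has just one neighbor $v$, and $S$ consists of
one edge of $T_0(v)$. By symmetry let this edge be $(a,y)(x,v)$. If there were $a'\in N(a)\setminus\{x\}$ and
$v'\in N(v)\setminus\{y\}$, then the path $(a,y),(a',v),(a,v'),(x,v)$ would join its ends and avoid $S$. So
either $\deg(a)=1$ and $B=\{(a,y)\}$, or $\deg(v)=1$, in which case $H=K_2$ and all $H$-layers are even.

Now let $\delta(H)\geq2$. By Lemma \ref{layer}, applied with the factors in either order, it is enough to show
that $G_y$ covers $S$, or that $d\geq2$ and an $H$-layer covers $S$. If $d=1$, then $\mathcal T$ consists of the
paths $T_0(v)$, and $G_y$ covers $S$. So let $d\geq2$.

\medskip
{\em Case (i): $\{x\}\times N(y)$ is monochromatic.} By symmetry let it be white. For $v\in N(y)$ and
$0\leq i\leq d-1$ take the first half of $T_i(v)$, from $(a,y)$ to $(x,v)$, this time with no replacement by
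$Q(v)$. Every edge of this half has one end in $H_a$ and the other in $G_v\setminus H_a$, so these paths are
edge-disjoint as in Lemma \ref{trails}. By Observation \ref{tight}, $H_a$ covers $S$.

\medskip
{\em Case (ii): $(x,c)$ is black and $(x,c')$ is white for some $c,c'\in N(y)$.} Then each vertex of
$N(x)\times\{y\}$ is incident with an edge of $S$, and so lies on a trail of $\mathcal T$. These trails meet
$G_y$ only in $(a,y)$, $(b,y)$ and possibly $(x,y)$. Hence $N(x)=\{a,b\}$ and $d=2$. If $ab\in E(G)$, then
$\mathcal T$ consists of the paths $T_0(v)$ and $Q(v)$, so $G_y$ covers $S$. If $a$ and $b$ have a second common
neighbor $x'$, then $G_y$ again covers $S$, by Observation \ref{tight} for the paths $(a,y),(t,v),(b,y)$ with
$t\in\{x,x'\}$ and $v\in N(y)$.

Otherwise $a_1,a,x,b,b_1$ are distinct, and $a_1$ has a neighbor $t\notin\{a,b\}$. The trail $T_1(c)$ changes
color only once, so $(a_1,c)$, which lies on it between $(a,y)$ and $(x,c)$, is black. The vertex $(t,y)$ lies on
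no trail of $\mathcal T$, so its neighbors $(a_1,c)$ and $(a_1,c')$ have the same color. Thus $(a_1,c')$ is black
and $(x,c')$ is white, where $a_1,x\in N(a)$. Lemma \ref{trails} and Observation \ref{tight}, applied to this
pair, show that $H_{a_1}\cup H_x$ covers $S$. By symmetry so does $H_{b_1}\cup H_x$, and $\mathcal T$ shows that
$H_a\cup H_b$ does too. An edge of $S$ with no end in $H_x$ would then have an end in each of the three disjoint
sets $H_{a_1}$, $H_{b_1}$ and $H_a\cup H_b$, which is impossible. Hence $H_x$ covers $S$. \qed

\begin{thebibliography}{9}

\bibitem{bs} B.~Bre\v sar, S.~\v Spacapan, On the connectivity of the direct product of graphs,
Australas. J. Combin. 41 (2008) 45--56.

\bibitem{cao} X.-L.~Cao, \v S.~Brglez, S.~\v Spacapan, E.~Vumar, On edge connectivity of direct products of graphs,
Inform. Process. Lett. 111 (2011) 899--902.

\bibitem{sp} S.~\v Spacapan, A characterization of the edge connectivity of direct products of graphs,
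Discrete Math. 313 (2013) 1385--1393. Numbering refers to arXiv:1208.4995.

\bibitem{wy} W.~Wang, Z.~Yan, On the edge connectivity of direct products with dense graphs,
arXiv:1102.5181 (2011).

\bibitem{we} P.~M.~Weichsel, The Kronecker product of graphs, Proc. Amer. Math. Soc. 13 (1962) 47--52.

\bibitem{yang} C.~Yang, Connectivity and fault-diameter of product graphs, Ph.D. thesis,
University of Science and Technology of China, 2007.

\end{thebibliography}

\end{document}
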